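# The Bayart–Ruzsa theorem for shifts of arbitrary multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart and Ruzsa proved that a $\mathcal U$-frequently hypercyclic weighted shift on $\ell^p$ is frequently hypercyclic, by showing that it is chaotic. For operator weights the implication to chaos is false. We prove that the implication to frequent hypercyclicity still holds, with a weaker hypothesis and a stronger conclusion. This covers every operator-weighted shift on a separable reflexive space, and every unilateral one on an $\ell^p$-sum of separable Banach spaces. We show that the implication can fail for bilateral shifts on general $\ell^p$-sums, and that chaos can fail under arbitrarily slow growth of the multiplicity.

## 1. Introduction

Throughout, $X$ is a separable real or complex Banach space, $T$ is a bounded operator on $X$, and $1\le p<\infty$. Put $N(x,U)=\{n\ge0:T^nx\in U\}$.

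The operator $T$ is *frequently hypercyclic* if, for some $x$, the set $N(x,U)$ has positive lower density for every nonempty open $U$. With upper density instead, $T$ is *$\mathcal U$-frequently hypercyclic*. It is *chaotic* if it has a dense orbit and dense periodic points.

Following [BGMM], $T$ is *hereditarily frequently hypercyclic* if, given countably many nonempty open sets $U_l$ and sets $A_l\subset\mathbb Z_+$ of positive lower density, there is an $x$ such that every $N(x,U_l)\cap A_l$ has positive lower density.

Each of these properties implies
$$\limsup_{N\to\infty}\ \sup_{x\in X}\ \frac1N\#\{0\le n<N:T^nx\in U\}>0\quad\text{for every nonempty open }U.\tag{R}$$
So do reiterative hypercyclicity and reiterative recurrence, which are defined using upper Banach density.

### Known results

Bayart and Ruzsa [BR] proved that a weighted shift $B_{\mathbf w}$ on $\ell^p(\mathbb Z)$ is frequently hypercyclic if and only if it is $\mathcal U$-frequently hypercyclic, if and only if
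$$\sum_{n\ge1}|w_1\cdots w_n|^{-p}+\sum_{n\ge1}|w_{-n+1}\cdots w_0|^p<\infty .\tag{1}$$
On $\ell^p(\mathbb Z_+)$ the second sum is omitted. Condition (1) also characterizes chaos. The strongest extensions I know are the following.

* Reiterative hypercyclicity already implies (1), by Bès, Menet, Peris and Puig [BMPP]. Condition (1) gives a strongly mixing measure of full support [MuP] and hereditary frequent hypercyclicity [BGMM].
* Charpentier, Grosse-Erdmann and Menet [CGM] extended the theorem to scalar shifts on Banach spaces with a boundedly complete unconditional basis. See also [CM].
* There are versions for dissipative composition operators of bounded distortion (Darji and Pires [DP]) and for lattice graphs of finite width (Chen, Dong and Zhou [CDZ]).

In all these settings frequent hypercyclicity is equivalent to chaos. Menet and Papathanasiou [MP] studied operator-weighted shifts on $\ell^p$-sums. They proved that chaos implies frequent hypercyclicity, which implies topological mixing, and that neither implication reverses. So the route through chaos is unavailable for such shifts.

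For general operators on reflexive spaces, reiterative recurrence gives an invariant measure of full support [GM, GL], but not an ergodic one. Indeed, there are Hilbert space operators that are chaotic but not $\mathcal U$-frequently hypercyclic [Me], or $\mathcal U$-frequently but not frequently hypercyclic [GMM]. There are also frequently hypercyclic ones with no ergodic measure of full support [GMM], and frequently hypercyclic ones that are not hereditarily so [BGMM].

### New results

Let $X=\bigoplus_{n\in\mathbb Z}X_n$ be an unconditional Schauder decomposition. The $X_n$ may have any dimension, including $0$ and $\infty$. The coordinate projections $P_n$ and $P_A=\sum_{n\in A}P_n$ are uniformly bounded. We call $T$ a **block shift** if $TX_n\subset X_{n-1}$ for all $n$. Then $TP_n=P_{n-1}T$.

We consider two settings.

* **(D)** $X$ is a dual space and $T$ is weak\*-continuous. This is automatic if $X$ is reflexive.
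* **(S)** $X_n=0$ for $n<0$, and $X=\{(x_n):(\|x_n\|)_{n\ge0}\in\Lambda\}$ with its natural norm. Here $\Lambda$ is a Banach sequence space whose unit vectors form a normalized, 1-unconditional, boundedly complete basis, such as $\ell^p$. The $X_n$ are arbitrary separable Banach spaces.

A *process* is a random sequence $Z=(Z_m)_{m\in\mathbb Z}$ in a standard Borel space, and $(\sigma Z)_m=Z_{m+1}$. A *K-process* is a stationary process for which the tail $\sigma$-algebra of $(Z_m)_{m\ge0}$ is trivial.

The space of formal fixed points of a block shift is
$$F=\Big\{f\in\prod_{k\in\mathbb Z}X_k:\ Tf(k)=f(k-1)\text{ for all }k\Big\}.$$
A stationary $F$-valued process $Z$ is **summable** if
$$\Phi(Z)=\sum_{m\in\mathbb Z}Z_m(m)$$
converges in $X$ almost surely. In that case $T\Phi(Z)=\Phi(\sigma Z)$. On an $\ell^p$-sum, summability means $\sum_m\|Z_m(m)\|^p<\infty$ almost surely.

**Theorem A.** *Let $T$ be a block shift satisfying (D) or (S). The following are equivalent, and they imply that $T$ is topologically mixing.*

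* *(i) $T$ satisfies (R).*
* *(ii) $T$ is $\mathcal U$-frequently hypercyclic.*
* *(iii) $T$ is frequently hypercyclic.*
* *(iv) $T$ is hereditarily frequently hypercyclic.*

*Under (D) they are also equivalent to each of the following.*

* *(v) $T$ has an invariant probability measure of full support for which it is a factor of a K-process. In particular, this measure is strongly mixing.*
* *(vi) For every $k$, the only closed subspace of $X_k$ that contains $Z_0(k)$ almost surely for every summable process $Z$ is $X_k$ itself.*

Condition (vi) is the general form of (1). Theorem A applies, with no assumption on the weights beyond boundedness of the operator, to:

* all operator-weighted shifts on Hilbert space;
* weighted backward shifts on $\ell^p(V)$ for every directed tree $V$ (see [GP]), where for $p=1$ we require $V$ to be rooted or locally finite;
* weighted composition operators of invertible dissipative maps on separable $L^p$, $1<p<\infty$, with no distortion hypothesis.

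In the last two cases, one decomposes by generations and by the iterates of a wandering set, respectively.

Under (D), unconditionality can be weakened to rotational symmetry.

**Theorem B.** *Let $X$ be complex and let $T$ be any operator satisfying (D). Suppose that $TU_\lambda=\lambda U_\lambda T$ for a strongly continuous representation $(U_\lambda)_{\lambda\in\mathbb T}$ of the circle on $X$. Then (i), (ii) and (iii) are each equivalent to the existence of an ergodic invariant probability measure of full support.*

This covers, for example, weighted shifts of Taylor coefficients on the Hardy and Bergman spaces $H^p$ and $A^p$, $1<p<\infty$.

The last theorem recovers the result of [BR] and shows the limits of Theorem A.

**Theorem C.** *Fix $1\le p<\infty$ and consider block shifts on $\ell^p$-sums $X=(\bigoplus X_n)_{\ell^p}$.*

*(a) If $\sup_n\dim X_n<\infty$, then (i)–(vi) are equivalent to chaos. They hold if and only if $TX_n=X_{n-1}$ for all $n$ and $\sum_n\|f(n)\|^p<\infty$ for all $f\in F$.*

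*(b) Let $d_n$ be positive integers tending to infinity. There is a weighted shift on a rooted tree, with $\dim X_n\le d_n$, that satisfies (i)–(vi) but has no unimodular eigenvalue and no nonzero periodic point.*

*(c) There is a bilateral block shift, with every $X_n$ isomorphic to $C[0,1]$, that is $\mathcal U$-frequently hypercyclic but not frequently hypercyclic.*

For scalar weights, $F$ is one-dimensional and the condition in (a) is exactly (1). By (b), the processes in (vi) cannot be taken deterministic. By (c), unilaterality cannot be dropped from (S). Neither can bounded completeness, by the example on $c_0$ in [BR].

Frequently hypercyclic Hilbert space operators without unimodular eigenvalues are already known from work of Steenbeck and Zhao; see [Z, §21], which is my source for Steenbeck's result. The point of (b) is the arbitrarily slow growth of the multiplicity.

## 2. Three lemmas on stationary processes

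The first lemma is the main step. It replaces a stationary process by a K-process while preserving the convergence of a random series. No moment assumption is available, so we cannot simply resample the terms independently. Instead we switch between independent copies of the whole process, so rarely that very few copies are used in any given window.

The resulting process is a random walk in random scenery. The K-property of such processes goes back to Meilijson [Mei].

**Lemma 1.** *Let $Y=\bigoplus_{m\in\mathbb Z}Y_m$ be an unconditional decomposition of a separable Banach space. Let $Z$ be a stationary process with values in $E$. Let $\varphi_m:E\to Y_m$ be Borel maps such that $\Phi(Z)=\sum_m\varphi_m(Z_m)$ converges almost surely.*

*Then, on an enlarged probability space, there is an $E$-valued K-process $Z'$ such that $\Phi(Z')$ converges almost surely and*
$$\mathbb P\big(Z\in H,\ \ Z'_m=Z_m\text{ for }|m|\le M,\ \ \|\Phi(Z')-\Phi(Z)\|<\varepsilon\big)>0\tag{2}$$
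*for all $M$, all $\varepsilon>0$ and all Borel sets $H\subset E^{\mathbb Z}$ with $\mathbb P(Z\in H)>0$.*

*Proof.* **Construction.** Let $C=\sup_A\|P_A\|$ and $R_N(z)=\sum_{|m|>N}\varphi_m(z_m)$. Choose positive integers $N_1<N_2<\cdots$ with
$$\mathbb P(\|R_{N_j}(Z)\|>4^{-j})\le4^{-j}.$$
Then choose $p_j>0$ with $\sum_{j\ge1}p_j=1$ and
$$2N_{j+1}\sum_{i>j}p_i\le2^{-j}\qquad(j\ge1).$$

Let $G=\bigoplus_{i\ge1}\mathbb Z/2\mathbb Z$. Let $G_j$ be the subgroup, of order $2^j$, supported on the first $j$ coordinates. Take independent steps $(\eta_m)_{m\in\mathbb Z}$ in $G$, each obtained by choosing an index $j$ with probability $p_j$ and then a uniform element of $G_j$. Define $S_0=0$ and $S_m-S_{m-1}=\eta_m$.

Let $W=(Z^s)_{s\in G}$ be a family of independent copies of $Z$, independent of the steps, with $Z^0=Z$. Set
$$Z'_m=Z_m^{S_m}.$$
The walk $(S_{m+1}-S_1)_m$ and the family $(\sigma Z^{s+S_1})_s$ have the same joint law as $S$ and $W$. Hence $Z'$ is stationary.

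**Convergence.** Consider the events
$$\mathcal A_j=\{\|R_{N_j}(Z^s)\|\le4^{-j}\text{ for all }s\in G_j\},$$
$$\mathcal B_j=\{\eta_m\in G_j\text{ for all }-N_{j+1}<m\le N_{j+1}\}.$$
Each fails with probability at most $2^{-j}$. Put $A_{j,s}=\{m:N_j<|m|\le N_{j+1},\ S_m=s\}$. On $\mathcal A_j\cap\mathcal B_j$,
$$\Big\|\sum_{N_j<|m|\le N_{j+1}}\varphi_m(Z'_m)\Big\|=\Big\|\sum_{s\in G_j}P_{A_{j,s}}R_{N_j}(Z^s)\Big\|\le C2^{-j}.\tag{3}$$
By Borel–Cantelli, the sums over $|m|\le N_j$ converge almost surely. Their limit has coordinates $\varphi_m(Z'_m)$, so the series $\Phi(Z')$ converges.

**Proof of (2).** Choose $J$ with
$$N_J\ge M,\qquad 2^{1-J}<\mathbb P(Z\in H),\qquad 4^{-J}+C2^{1-J}<\varepsilon.$$
The event $\{Z\in H\}\cap\bigcap_{j\ge J}\mathcal A_j$ has positive probability and depends only on $W$.

The event $\mathcal O=\{\eta_m=0\text{ for }-N_J<m\le N_J\}$ has positive probability, and $\mathbb P(\mathcal B_j^c\mid\mathcal O)\le2^{-j}$. So $\mathcal O\cap\bigcap_{j\ge J}\mathcal B_j$ has positive probability, and it depends only on the steps.

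By independence, both events occur together with positive probability. When they do, $Z'_m=Z_m$ for $|m|\le N_J$, and (3) gives
$$\|\Phi(Z')-\Phi(Z)\|\le C2^{1-J}+4^{-J}<\varepsilon.$$

**Trivial tail.** Condition on the indices chosen for $\eta_1,\dots,\eta_n$. If one of them equals $j$, then $S_n$ takes each value with conditional probability at most $2^{-j}$. Thus $\mathbb P(S_n=t)\le(1-p_j)^n+2^{-j}$ for all $j$ and $t$, and so
$$\sup_{t\in G}\mathbb P(S_n=t)\to0\qquad(n\to\infty).\tag{4}$$

Let $g=\psi(Z'_{-L},\dots,Z'_0)$ be real and bounded, with mean zero. For a deterministic family $w=(w^s)_{s\in G}$ of sequences, put
$$h(w)=\mathbb E\,\psi\big((w_m^{S_m})_{-L\le m\le0}\big),\qquad(\tau_tw)^s=w^{s+t}.$$
Then $\mathbb Eh(W)=0$. Approximating $h$ in $L^2$ by functions of finitely many of the independent $Z^s$ shows that
$$c(t):=\mathbb E[h(W)h(\tau_tW)]\to0$$
as $t$ leaves every finite subset of $G$.

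Fix $n\ge1$ and put $W'=\tau_{S_n}W$. This family has the law of $W$ and is independent of all the steps. The variables $Z'_m$, $m\ge n$, are measurable for the $\sigma$-algebra $\mathcal G_n$ generated by $W'$ and $(\eta_m)_{m>n}$. Since $\mathcal G_n$, $S_n$ and $(\eta_m)_{m\le0}$ are independent,
$$\mathbb E[g\mid\mathcal G_n]=\sum_t\mathbb P(S_n=t)\,h(\tau_{-t}W').$$
The squared $L^2$-norm of this variable is
$$\sum_{t,t'}\mathbb P(S_n=t)\,\mathbb P(S_n=t')\,c(t-t'),$$
which tends to $0$ by (4). So $g$ is orthogonal to the indicator of every tail event of $Z'$. By stationarity and density, the same holds for every mean-zero $L^2$ function of $Z'$. Hence the tail is trivial. ∎

The second lemma is classical. Its last assertion is a case of a theorem of Conze, used for the same purpose in [BGMM].

**Lemma 2.** *A K-process $Z$ is strongly mixing. If $\mathbb P(Z\in H)>0$ and $A\subset\mathbb Z_+$ has positive lower density, then almost surely $\{n\in A:\sigma^nZ\in H\}$ has positive lower density.*

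*Proof.* Let $\mathcal F_k$ be generated by $(Z_m)_{m\ge k}$, and put $\mathcal H_k=L^2(\mathcal F_k)\ominus L^2(\mathcal F_{k+1})$. Since the tail is trivial, the mean-zero $L^2$ functions of $Z$ form the space $\bigoplus_k\mathcal H_k$. Composition with $\sigma^n$ maps $\mathcal H_k$ onto $\mathcal H_{k+n}$. This gives mixing.

For $g\in\mathcal H_k$, the strong law for orthogonal variables of bounded variance gives
$$\frac1N\sum_{n\in A,\ n<N}g(\sigma^nZ)\to0\quad\text{almost surely}.$$
By Birkhoff's theorem, the averages for two functions $g$ and $g'$ differ asymptotically by at most $\mathbb E|g-g'|$. So the convergence extends to all mean-zero $g\in L^2$. Take $g=\mathbf 1_H-\mathbb P(Z\in H)$. ∎

The third lemma is a form of Furstenberg's correspondence principle.

**Lemma 3.** *Let $\Omega$ be compact metrizable, let $\Gamma\subset\Omega^{\mathbb Z}$ be closed, and let $\delta>0$. Suppose that $z^{(l)}\in\Omega^{\mathbb Z}$, that $N_l\to\infty$, and that $\sigma^nz^{(l)}\in\Gamma$ for at least $\delta N_l$ integers $n\in[0,N_l)$. Then there is a stationary $\Omega$-valued process $Z$ such that:*

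1. *$\mathbb P(Z\in\Gamma)>0$;*
2. *almost surely, $\sigma^{-n}Z\in\Gamma$ for infinitely many $n\ge0$;*
3. *$Z_0\in\Omega'$ almost surely, whenever $\Omega'\subset\Omega$ is closed and, for some $M$, contains $z_n^{(l)}$ for all $l$ and all $n\ge M$.*

*Proof.* Let $\theta$ be a weak limit point of the measures $N_l^{-1}\sum_{0\le n<N_l}\delta_{\sigma^nz^{(l)}}$. It is shift-invariant. Since $\Gamma$ and $\Omega'$ are closed, $\theta(\Gamma)\ge\delta$ and $\theta(z_0\in\Omega')=1$. The event in item 2 is invariant, and by Poincaré recurrence it contains almost every point of $\Gamma$. Condition $\theta$ on this event. ∎

## 3. Proof of Theorem A

The implications (iv)⇒(iii)⇒(ii)⇒(i) are immediate. We use several times that a countable mixture of stationary laws is stationary.

### 3.1. The setting (D)

The next proposition is essentially due to Grivaux–Matheron [GM] and Grivaux–López-Martínez [GL].

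**Proposition 4.** *If an operator $T$ satisfies (D) and (R), there is a stationary $X$-valued process $(\xi_m)$ with $T\xi_m=\xi_{m+1}$ such that the law of $\xi_0$ has full support.*

*Proof.* Let $\Omega$ be a countable product of copies of the one-point compactification of the scalar field. Evaluation on a dense sequence of the predual gives a weak\*-continuous injection $X\to\Omega$. By the Lusin–Souslin theorem, it identifies $X$, with its norm Borel structure, with a Borel subset of $\Omega$.

Let $B$ be a closed ball of positive radius for the dual norm. Since $B$ is weak\*-compact and $T$ is weak\*-continuous, the set
$$\Gamma=\{z\in\Omega^{\mathbb Z}:z_0\in B,\ z_k=T^kz_0\text{ for all }k\ge0\}$$
is compact. By (R), Lemma 3 applies to a suitable sequence of orbits, extended by $0$ at negative times. By item 2, the resulting process is almost surely a two-sided orbit of $T$ in $X$. By item 1, its coordinate at time $0$ lies in $B$ with positive probability.

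Mix these laws over a countable family of balls such that every nonempty open set contains one of them. ∎

Now let $T$ be a block shift, and consider the statement
$$\text{there is a summable process $Z$ such that the law of $\Phi(Z)$ has full support.}\tag{5}$$

**(i)⇒(5).** Take $(\xi_m)$ from Proposition 4 and set $Z_m(k)=P_k\xi_{m-k}$. Then
$$TZ_m(k)=P_{k-1}\xi_{m-k+1}=Z_m(k-1),$$
so $Z$ is a stationary $F$-valued process. Moreover $\Phi(Z)=\sum_mP_m\xi_0=\xi_0$.

**(5)⇒(v).** Apply Lemma 1 with $E=F$, $Y=X$ and $\varphi_m(f)=f(m)$. We obtain a summable K-process $Z'$. By (2), the law of $\Phi(Z')$ has full support. The identity $T\Phi(Z')=\Phi(\sigma Z')$ shows that this law is invariant and that $\Phi$ is a factor map.

**(v)⇒(iv).** Let $\Phi$ be the factor map. Apply Lemma 2 to the countably many pairs $H=\Phi^{-1}(U_l)$, $A=A_l$. Almost every $x$ then has the required property. Also, a strongly mixing measure of full support makes $T$ topologically mixing.

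**(5)⇒(vi).** The variable $Z_0(k)$ has the same law as $Z_k(k)=P_k\Phi(Z)$, and this law has full support in $X_k$.

**(vi)⇒(5).** Let $L$ be the closure of the union of the supports of the laws of $\Phi(Z)$, over all summable $Z$. Scalar multiples and independent sums of summable processes are summable. So $L$ is a closed linear subspace.

Let $Z$ be summable, and let $r$ be uniform modulo $d$ and independent of $Z$. The process $(\mathbf 1_{\{m\equiv r\}}Z_m)_m$ is stationary and summable, with sum $P_{r+d\mathbb Z}\Phi(Z)$. Hence $P_{k+d\mathbb Z}L\subset L$ for all $k$ and $d$. Letting $d\to\infty$ gives $P_kL\subset L$.

It follows that $Z_k(k)$, and hence $Z_0(k)$, lies in $L\cap X_k$ almost surely. By (vi), $L$ contains every $X_k$, so $L=X$. Since $X$ is separable, a countable mixture of summable processes gives (5). ∎

### 3.2. The setting (S)

Here we cannot take weak limits of vectors. We instead take limits of their distances to a dense set of targets, and rebuild a vector at the end.

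**Profiles.** Let $(y_i)_{i\ge0}$ be a dense sequence of finitely supported vectors, with $y_0=0$. Let $\Omega=[0,\infty]^{\mathbb Z_+\times\mathbb Z_+}$. For $u\in X_N$, define $\pi_N(u)\in\Omega$ by
$$\pi_N(u)(k,i)=\begin{cases}\|T^{N-k}u-P_ky_i\|,&k\le N,\\0,&k>N.\end{cases}$$
Let $\Omega_M$ be the closure of $\bigcup_{N\ge M}\pi_N(X_N)$, and let $\Omega_\infty=\bigcap_M\Omega_M$. Every $t\in\Omega_\infty$ has two properties.

* **(P1)** If $P_ky_i=0$, then $t(k,i)=t(k,0)$.
* **(P2)** For all $m,I\ge0$ and $\delta>0$, there is $u\in X_m$ with $\|T^{m-k}u-P_ky_i\|\le t(k,i)+\delta$ for all $0\le k\le m$ and $i\le I$.

Property (P1) is a closed condition satisfied by every $\pi_N(u)$. For (P2), approximate $t$ by some $\pi_N(u')$ with $N\ge m$, and take $u=T^{N-m}u'$.

Extend $\|\cdot\|_\Lambda$ to $[0,\infty]^{\mathbb Z_+}$ as the supremum of the norms of the finite truncations. By bounded completeness, it is finite only on elements of $\Lambda$. For $z\in\Omega^{\mathbb Z}$ put
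$$D_i(z)=\big\|(z_k(k,i))_{k\ge0}\big\|_\Lambda .$$
Each $D_i$ is lower semicontinuous.

For $x\in X$, let $z^x_m=\pi_m(P_mx)$ when $m\ge0$, and $z_m^x=0$ otherwise. Then
$$D_i(\sigma^nz^x)=\|T^nx-y_i\|\qquad(n\ge0).\tag{6}$$

**A stationary process of profiles.** Assume (R). For $i\ge0$ and $\varepsilon>0$, the set
$$\Gamma=\{z:\ D_i(z)\le\varepsilon,\ \ D_0(\sigma^kz)\le\|T^k\|(\|y_i\|+\varepsilon)\text{ for all }k\ge0\}$$
is closed. By (6), it contains $\sigma^nz^x$ whenever $\|T^nx-y_i\|\le\varepsilon$. So Lemma 3 applies. The resulting process takes its values in $\Omega_\infty$ by item 3, and $D_0$ is almost surely finite by item 2.

Mixing over $i$ and rational $\varepsilon$, we obtain a stationary $\Omega_\infty$-valued process $Z$ with
$$D_0(Z)<\infty\text{ almost surely},\qquad\mathbb P(D_i(Z)<\varepsilon)>0\quad\text{for all }i\ge0,\ \varepsilon>0.\tag{7}$$
By stationarity, $Z$ takes its values almost surely in
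$$E=\{t\in\Omega_\infty:t(k,0)<\infty\text{ for all }k\}.$$

**A K-process of profiles.** Apply Lemma 1 with $Y=\Lambda$, taking $\varphi_k(t)=t(k,0)e_k$ for $k\ge0$ and $\varphi_k=0$ for $k<0$. We get a K-process $Z'$ with $D_0(Z')<\infty$ almost surely.

Suppose that $y_i$ is supported in $[0,M]$ and that $Z'_m=Z_m$ for $|m|\le M$. Then (P1) gives
$$D_i(Z')\le D_i(Z)+\|\Phi(Z')-\Phi(Z)\|_\Lambda .$$
By (2), the process $Z'$ therefore also satisfies (7).

**Rebuilding a vector.** Let $z\in E^{\mathbb Z}$ satisfy $D_0(z)<\infty$, and fix $I\ge0$ and $\delta>0$. For each $m\ge0$, use (P2) to choose $u_m\in X_m$ with
$$\|T^{m-k}u_m-P_ky_i\|\le z_m(k,i)+\delta2^{-m-1}\qquad(0\le k\le m,\ i\le m+I).$$
The case $k=m$, $i=0$ shows that $x=(u_m)_{m\ge0}$ belongs to $X$. Since $P_kT^nx=T^nu_{n+k}$, we get
$$\|T^nx-y_i\|\le D_i(\sigma^nz)+\delta2^{-n}\qquad(n\ge0,\ i\le n+I).\tag{8}$$

**Conclusion.** Let $(U_l,A_l)$ be as in the definition of hereditary frequent hypercyclicity. Choose balls $B(y_{i_l},2\varepsilon_l)\subset U_l$. By Lemma 2, there is a realization $z$ of $Z'$ with $D_0(z)<\infty$ such that every set
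$$\{n\in A_l:D_{i_l}(\sigma^nz)<\varepsilon_l\}$$
has positive lower density. For the vector $x$ in (8), all but finitely many elements of this set lie in $N(x,U_l)$. This proves (iv).

For topological mixing, fix $i$, $j$ and $\varepsilon>0$. Since $Z'$ is mixing, for every large $n$ there is a realization $z$ with $D_0(z)<\infty$, $D_i(z)<\varepsilon$ and $D_j(\sigma^nz)<\varepsilon$. Apply (8) with $I=\max(i,j)$ and $\delta=\varepsilon$. It gives an $x$ with $\|x-y_i\|<2\varepsilon$ and $\|T^nx-y_j\|<2\varepsilon$. ∎

## 4. Proof of Theorem B

An ergodic measure of full support gives (iii) by Birkhoff's theorem. It remains to construct such a measure from (R).

The $T$-invariant Borel probability measures form a Polish space under weak convergence. Fix a countable family of bounded continuous functions that is dense in $L^2(\nu)$ for every probability $\nu$. An invariant $\nu$ is ergodic exactly when
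$$\inf_N\Big\|\frac1N\sum_{n=0}^{N-1}g\circ T^n-\int g\,d\nu\Big\|_{L^2(\nu)}=0$$
for every $g$ in this family. So the ergodic measures form a $G_\delta$ set $\mathcal E$, which is therefore Polish. It is nonempty, since it contains $\delta_0$.

For each nonempty open $V\subset X$, the set $\{\nu\in\mathcal E:\nu(V)>0\}$ is open in $\mathcal E$. By Baire's theorem, it suffices to show that this set is dense. Fix $V$, a measure $\nu\in\mathcal E$, and a point $y_0$ of its support.

Put $C=\sup_\lambda\|U_\lambda\|$ and $X_n=\{x:U_\lambda x=\lambda^nx\text{ for all }\lambda\}$. By Fejér's theorem, the $X_n$ span a dense subspace. Choose $x_0$ in their span and $\varepsilon>0$ such that
$$B(y_0+x_0,(C+2)\varepsilon)\subset V.$$

Let $\kappa_J(\lambda)=\sum_{|k|<J}(1-|k|/J)\lambda^{-k}\ge0$ be the Fejér kernel. For $d>2J$ and $r\in\mathbb Z/d\mathbb Z$, put
$$Q_{d,r}=\frac1d\sum_{\lambda^d=1}\kappa_J(\lambda)\lambda^{-r}U_\lambda .$$
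Then $\|Q_{d,r}\|\le C$ and $TQ_{d,r}=Q_{d,r-1}T$. On $X_n$, the operator $Q_{d,r}$ is multiplication by $\big(1-\operatorname{dist}(n-r,d\mathbb Z)/J\big)_+$.

Fix $J$ so large that $\|Q_{d,0}x_0-x_0\|<\varepsilon$ for all $d>2J$. The map $\Psi_d(y,x,r)=y+Q_{d,r}x$ then sends
$$O=B(y_0,\varepsilon)\times B(x_0,\varepsilon)\times\{0\}$$
into $V$. It intertwines the transformation $(y,x,r)\mapsto(Ty,Tx,r-1)$ with $T$.

By Proposition 4 and ergodic decomposition, some $\mu\in\mathcal E$ charges $B(x_0,\varepsilon)$. The product of $\nu$, $\mu$ and the uniform measure on $\mathbb Z/d\mathbb Z$ is invariant and charges $O$. Its three marginals are ergodic, so almost every ergodic component has the same marginals. Choose such a component $\theta_d$ with $\theta_d(O)>0$. Its image $\nu_d$ under $\Psi_d$ lies in $\mathcal E$, and $\nu_d(V)>0$.

Finally, let $\eta>0$. Choose $N$ so that the set of points within distance $\eta$ of $\sum_{|n|\le N}X_n$ has $\mu$-measure greater than $1-\eta$. The operator $Q_{d,r}$ vanishes on this subspace for all but at most $2N+2J+1$ residues $r$. Hence
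$$\theta_d(\|Q_{d,r}x\|>C\eta)\le\eta+\frac{2N+2J+1}{d}.$$
Thus $Q_{d,r}x\to0$ in probability as $d\to\infty$, while $y$ has law $\nu$. So $\nu_d\to\nu$, which proves density. ∎

## 5. Proof of Theorem C

A block shift on an $\ell^p$-sum of finite-dimensional spaces satisfies (D). For $p=1$, it is the adjoint of a forward shift on $(\bigoplus X_n^*)_{c_0}$.

### (a) Bounded multiplicity

Assume (i)–(vi). Then $T$ has dense range, so $TX_n=X_{n-1}$ for all $n$. The dimensions are therefore nondecreasing, and constant for large $n$. So the evaluation $F\to X_k$ is onto for every $k$, and is an isomorphism for large $k$.

By §3.1, there is a summable K-process $Z$ such that $\Phi(Z)$ has full support. Each $Z_0(k)$ has full support in $X_k$, so $Z_0$ has full support in $F$.

Choose a basis $f_1,\dots,f_d$ of $F$ and give $F$ the corresponding $\ell^1$-norm. Let $B_j$ be the open ball of radius $1/2$ about $f_j$, and put $a_m=\max_j\|f_j(m)\|$. If $j$ attains this maximum, then $\|f(m)\|\ge a_m/2$ for all $f\in B_j$.

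The event $H=\{\|\Phi(Z)\|\le1\}$ has positive probability. By mixing, there are $c>0$ and $m_0$ such that $\mathbb P(H\cap\{Z_m\in B_j\})\ge c$ for all $j$ and all $|m|\ge m_0$. Hence
$$1\ge\mathbb E\Big[\mathbf 1_H\sum_m\|Z_m(m)\|^p\Big]\ge c\,2^{-p}\sum_{|m|\ge m_0}a_m^p .$$
So every $f\in F$ is $p$-summable.

Conversely, suppose that $TX_n=X_{n-1}$ for all $n$ and that $F\subset X$. Every evaluation $F\to X_k$ is onto, so the constant processes give (vi). For $f\in F$, the periodic points $P_{k+q\mathbb Z}f$ tend to $f(k)$ as $q\to\infty$. Thus the periodic points are dense, and $T$ is chaotic. Finally, chaos implies (i). ∎

### (b) Arbitrarily slow growth

Put $Q_j=2^{j(j+1)/2}$. Choose $0=L_0<L_1<\cdots$ so that $d_n\ge Q_j$ for $n\ge L_j$, and
$$Q_j\,2^{-(L_{j+1}-L_j-2^j)}\le8^{-j-1}.\tag{9}$$
In particular, $L_{j+1}-L_j>2^j$.

For $L_j\le n<L_{j+1}$, the vertices of generation $n$ are the tuples $(n;r_1,\dots,r_j)$ with $0\le r_i<2^i$. There are $Q_j\le d_n$ of them. The parent of a vertex is obtained by decreasing $n$ by one, and also deleting $r_j$ if $n=L_j$. With the convention $r_0=0$, define
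$$\rho(n;r_1,\dots,r_j)=\begin{cases}4^{-j},&n-L_j<r_j,\\ Q_j\,2^{-(n-L_j-r_j)},&n-L_j\ge r_j.\end{cases}$$
Let $X$ be the space of functions on the tree with $\|x\|^p=\sum_v|x(v)\rho(v)|^p<\infty$, decomposed by generations. Let
$$(Tx)(v)=\sum_{u\text{ child of }v}x(u).$$
Rescaling the coordinates turns $T$ into a weighted shift on the unweighted $\ell^p$ space of the tree.

**Boundedness.** If $v$ has a single child $u$, then $\rho(v)\le2\rho(u)$. Otherwise $v$ lies in some generation $L_{j+1}-1$. It then has $2^{j+1}$ children, each of weight at least $4^{-j-1}$, while $\rho(v)\le8^{-j-1}$ by (9). In both cases
$$|(Tx)(v)|\rho(v)\le2\max_{u\text{ child of }v}|x(u)|\rho(u).$$
So $\|T\|\le2$.

**No unimodular eigenvalues.** Suppose that $Tx=\lambda x$ with $|\lambda|=1$, and that $x(v)\ne0$. For large $j$, the number $|x(v)|$ is at most the sum of $|x|$ over generation $L_j$. So some $w=(L_j;r_1,\dots,r_j)$ has $|x(w)|\ge|x(v)|/Q_j$.

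The path from $w$ to $w'=(L_j+r_j;r_1,\dots,r_j)$ does not branch, so $|x(w')|=|x(w)|$. Since $\rho(w')=Q_j$, we get $|x(w')|\rho(w')\ge|x(v)|$. This holds for infinitely many vertices $w'$, contradicting $x\in X$.

A nonzero periodic point would give a unimodular eigenvalue, after complexification if necessary. So there is none.

**Condition (vi).** Each sequence of digits $(r_j)_{j\ge1}$ determines an infinite branch. The unit vectors along that branch form an element of $F$.

Fix a vertex $v=(k;s_1,\dots,s_J)$. Let $R_j$, $j>J$, be independent and uniform modulo $2^j$. Let $Z_m\in F$ correspond to the digits
$$r_j=s_j\quad(j\le J),\qquad r_j=(m+R_j)\bmod2^j\quad(j>J).$$
The process $Z$ is stationary, and $Z_0(k)=e_v$. So it suffices to prove that $Z$ is summable.

Fix $j>J$ and put $g_j=(-L_j-R_j)\bmod 2^j$. This variable is uniform on $\{0,\dots,2^j-1\}$. For $L_j\le m<L_{j+1}$, let $r_j(m)$ be the $j$-th digit of $Z_m$. The integer $m-L_j-r_j(m)$ is congruent to $g_j$ modulo $2^j$, so it is either negative or at least $g_j$. It is negative for at most $2^j$ values of $m$, and it takes any given value at most $2^j$ times. Therefore
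$$\sum_{L_j\le m<L_{j+1}}\|Z_m(m)\|\le2^{-j}+2^{j+1}Q_j\,2^{-g_j}.$$
Since $\mathbb P(g_j<j^3)\le j^32^{-j}$, almost surely $g_j\ge j^3$ for all large $j$. The bounds above are then summable in $j$. So $Z$ is summable, and Theorem A gives (i)–(vi). ∎

### (c) A bilateral counterexample

Let $E_j$ denote averaging over the dyadic intervals of length $2^{-j}$ in $[0,1]$, and put $q_j(y)=\|y-E_jy\|_{L^1}$. Define norms on $L^\infty[0,1]$ by
$$\|y\|_n=2^{-n}\|y\|_\infty\qquad(n\ge0),$$
$$\|y\|_{-k}=2^{-k}\|y\|_\infty+2^{\,k-2\cdot j!}\,q_j(y)\qquad\big(j\ge1,\ j!\le k<(j+1)!\big).$$
Each is equivalent to $\|\cdot\|_\infty$. We have $\|y\|_{n-1}\le2\|y\|_n$ for all $n$; when $n-1=-j!$, this uses $q_j(y)\le2\|y\|_\infty$.

Let $X_n=(C[0,1],\|\cdot\|_n)$, let $X$ be the $\ell^p$-sum of these spaces, and let $(Tx)_n=x_{n+1}$. Then $\|T\|\le2$.

**$T$ is not frequently hypercyclic.** We claim that every nonconstant $y\in C[0,1]$ satisfies $q_j(y)>8^{-j}$ for infinitely many $j$. Otherwise, for all large $j$,
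$$\|E_{j+1}y-E_jy\|_\infty\le2^{j+1}q_j(y)\le2\cdot4^{-j}.$$
Since $E_jy\to y$ uniformly, this gives $\|y-E_jy\|_\infty\le3\cdot4^{-j}$. By continuity, $y$ oscillates by at most $6\cdot4^{-j}$ on each closed dyadic interval of length $2^{-j}$. So it oscillates by at most $6\cdot2^{-j}$ on $[0,1]$. Letting $j\to\infty$ shows that $y$ is constant, which proves the claim.

A vector $x$ with dense orbit must have a nonconstant coordinate $x_m$. By the claim, for infinitely many $j$,
$$\|T^nx\|\ge\|x_m\|_{m-n}\ge2^{j!}8^{-j}\quad\text{whenever }3\cdot j!\le n-m<(j+1)!.$$
So the visits of its orbit to the unit ball have lower density zero.

**$T$ is $\mathcal U$-frequently hypercyclic.** Let $\widetilde X\supset X$ be the same $\ell^p$-sum built from $L^\infty[0,1]$. The operator $T$ extends to it. Call an element of $\widetilde X$ a *step vector* if all its coordinates are dyadic step functions. Every element of $X$ is a limit of finitely supported step vectors.

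A dyadic step function $s$ satisfies $\|s\|_n=2^{-|n|}\|s\|_\infty$ for large $|n|$. So every finitely supported step vector $u'$ satisfies $T^nu'\to0$. Moreover, the sum of all translates of $u'$ by multiples of $d$ is a $d$-periodic step vector, and it tends to $u'$ as $d\to\infty$.

Fix a ball $V=B(v,2\varepsilon)$ in $X$. Choose a periodic step vector $w$, of period $d$, with $\|w-v\|<\varepsilon$. We claim that each open set
$$O_{V,N}=\Big\{x\in X:\ \#\{0\le n\le N':T^nx\in V\}\ge\frac{N'}{2d}\text{ for some }N'\ge N\Big\}$$
is dense in $X$. Baire's theorem, applied over all $N$ and a countable base of balls $V$, then gives a $\mathcal U$-frequently hypercyclic vector. This last step is the category argument of [BR].

Let $u\in X$ and $\eta>0$. Choose a finitely supported step vector $u'$ with $\|u'-u\|<\eta/2$. Choose $M$ with $\|P_{[M,\infty)}w\|<\eta/2$. For $N'\ge M$, put $z=u'+P_{[M,N']}w$, so that $\|z-u\|<\eta$. When $d$ divides $n$,
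$$T^nz=T^nu'+P_{[M-n,\,N'-n]}w .$$
So there is an $R$, independent of $N'$, such that $\|T^nz-v\|<2\varepsilon$ for all multiples $n$ of $d$ in $[R,N'-R]$. Fix $N'\ge N$ so large that there are at least $N'/(2d)$ such multiples.

It remains to move $z$ into $X$. Let $A_hs(t)$ be the mean of $s$ over $[t-h,t+h]\cap[0,1]$. The map $A_h:L^\infty\to C[0,1]$ is a contraction. As $h\to0$, we have $A_hs\to s$ in $L^1$, and $A_hy\to y$ uniformly for continuous $y$. Hence
$$\limsup_{h\to0}\|A_hs-y\|_n\le\|s-y\|_n\qquad(s\in L^\infty,\ y\in C[0,1],\ n\in\mathbb Z).$$
Since $z$ is finitely supported, the vector $x^h=(A_hz_m)_m$ belongs to $X$. For small $h$, it satisfies the same finitely many strict inequalities as $z$. Thus $x^h\in O_{V,N}$ and $\|x^h-u\|<\eta$, which proves the claim. ∎
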